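\documentclass[12pt]{article}

\usepackage[margin = 2.90cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The phase transition for small codes\\ and set-coloring Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the exact point at which spherical codes stop having linear size. For fixed $c<1$, the largest set of unit vectors in $\R^r$ with pairwise inner products at most $cr^{-2/3}$ has size $r/(1-c)$, up to an error of at most $(1+o(1))r$, whereas for $c>1$ its size is of order $r^{4/3}$. This solves the Tammes problem asymptotically for $n$ points whenever $r\ll n\leq(1-\varepsilon)r^{4/3}$, and it shows that the linear bound conjectured by Tiet\"av\"ainen for binary codes of distance $(r-j)/2$ first fails at $j=(1+o(1))r^{1/3}$. We then prove that the set-coloring Ramsey numbers $R(q+1;r,s)$ have the same threshold as $q$-ary codes for every prime power $q$. We also show that they obey McEliece's bound and the exponents of Levenshtein's bound with no loss in the distance. This determines them asymptotically for infinite families of parameters beyond the threshold, and reveals a second jump of $R(3;r,(r-j)/2)$ at $j=\sqrt r$.
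\end{abstract}

\section{Introduction}

Write $M(r,\alpha)$ for the largest number of unit vectors in $\R^r$ whose pairwise inner products are at most $\alpha$, and $\rho(r,n)$ for the least $\alpha$ with $M(r,\alpha)\geq n$. Finding these functions is known as the Tammes problem. Rankin \cite{R55} solved it for $n\leq 2r$, showing in particular that $M(r,0)=2r$, and Bukh and Cox \cite{BC20} asked what happens just past this point. Balla \cite{B23} proved that
\begin{equation}\label{eq_balla}
\rho(r,2r+k)\geq\frac{(8k/27+1)^{1/3}-1}{2r+k},
\end{equation}
and hence that $M(r,\alpha)=(2+o(1))r$ for $0\leq\alpha\ll r^{-2/3}$.

At the scale $r^{-2/3}$, much larger codes appear. For every prime power $Q$, Cameron, Goethals, and Seidel \cite{CGS78} found $(Q+1)(Q^3+1)$ unit vectors in dimension $Q^3-Q^2+Q$ with inner products at most $Q^{-2}$. They attain Levenshtein's bound \cite{L98}
\begin{equation}\label{eq_lev}
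M(r,\alpha)\leq\frac{r(1-\alpha)(2+(r+1)\alpha)}{1-r\alpha^2}\qquad\text{for }0\leq\alpha\leq\frac{1}{\sqrt{r+3}+1}.
\end{equation}
Thus $M(r,cr^{-2/3})$ has order $r^{4/3}$ for $c>1$, while \eqref{eq_balla} shows that it has order $r$ for $c<2/9$. These results do not say where the order changes, or whether it passes through intermediate powers of $r$. We show that there is a single jump, at $c=1$, and we find the rate at which the size blows up as this point is approached. The new content of the following theorem is the case $c<1$.

\begin{theorem}\label{main}
Fix $c\geq0$ and let $r\to\infty$. If $c<1$, then
\[
\left|M\left(r,cr^{-2/3}\right)-\frac{r}{1-c}\right|\leq(1+o(1))r.
\]
If $c>1$, then $(1-o(1))r^{4/3}\leq M\left(r,cr^{-2/3}\right)\leq(c+o(1))r^{4/3}$.
\end{theorem}

The upper bound for $c<1$ comes from an inequality that holds in every dimension.

\begin{theorem}\label{cubic}
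Let $n>2r$ and define $T>1$ by $T^3=1+n(n-r)(n-2r)/r^2$. Then
\[
\rho(r,n)\geq\frac{T-1}{n+T-1}.
\]
\end{theorem}

In terms of $\rho$, the jump becomes a long plateau.

\begin{corollary}\label{plateau}
Fix $\varepsilon>0$. If $n/r\to\infty$ and $n\leq(1-\varepsilon)r^{4/3}$, then $\rho(r,n)=(1+o(1))r^{-2/3}$.
\end{corollary}

We now turn to the discrete problems. Let $A_q(r,s)$ be the largest size of a $q$-ary code with block length $r$ and distance $s$. Throughout the paper, we write
\[
d=(q-1)r\qquad\text{and}\qquad j=d-qs,
\]
and call $j$ the \emph{deficit}. For binary codes, this means that $s=(r-j)/2$. Replacing the symbols by the vertices of a regular simplex in $\R^{q-1}$ and normalizing turns two words at distance $s$ into unit vectors in $\R^d$ with inner product $j/d$. Hence $A_q(r,s)\leq M(d,j/d)$.

For binary codes of deficit zero, Plotkin's bound \cite{P60} is $2r$, and Young \cite{Y26} has recently shown that it is asymptotically attained at all lengths divisible by four. Tiet\"av\"ainen \cite{T80} conjectured that the size remains $O(r)$ for $j=o(r^{1/3})$, which Balla deduced from \eqref{eq_balla}. For $j=o(\sqrt r)$, McEliece's bound \cite[Chapter 17]{MS77} is $(1+o(1))(j+2)r$, and codes of Sidel'nikov \cite{S71} show that it is tight for some $j$ of order $r^{1/3}$.

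The \emph{set-coloring Ramsey number} $R(q+1;r,s)$ is the least $n$ such that, whenever every edge of $K_n$ is given $s$ out of $r$ colors, some color appears on all edges of a $K_{q+1}$. Codes correspond to colorings in which every color class is $q$-partite, so
\begin{equation}\label{eq_lower}
A_q(r,s)<R(q+1;r,s),
\end{equation}
as observed by Conlon, Fox, He, Mubayi, Suk, and Verstra\"ete \cite{CFHMSV22}. In the other direction, Conlon, Fox, Pham, and Zhao \cite{CFPZ23} bounded $R(q+1;r,s)$ in terms of the largest code whose deficit is a constant multiple of $j+1$. In view of the jump in Theorem~\ref{main}, such a change in the deficit can cost a power of $r$. Our second main result avoids this loss.

To state it, for $0\leq c<1$ let $f(c)=4/(3-\sqrt{1+8c^3})$. This is the unique solution $x\geq2$ of
\begin{equation}\label{eq_f}
(1-1/x)(1-2/x)=c^3.
\end{equation}
The left side is increasing for $x\geq2$, and at $x=1+1/(1-c)$ it equals $c/(2-c)^2\geq c^3$. Hence $f(c)\leq1+1/(1-c)$. Also, let $h_k$ be the largest zero of the Hermite polynomial $\He_k$, the monic orthogonal polynomial of degree $k$ for the standard normal distribution. Thus $h_1=0$, $h_2=1$, $h_3=\sqrt3$, and $h_k\sim2\sqrt k$.

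\begin{theorem}\label{ramsey}
Fix an integer $q\geq2$ and let $r\to\infty$.
\begin{enumerate}[(i)]
\item If $j\leq cd^{1/3}$ for a fixed $c\in[0,1)$, then $R(q+1;r,s)\leq(f(c)+o(1))d$.
\item If $j\to\infty$ and $j=o(\sqrt d)$, then $R(q+1;r,s)\leq(1+o(1))jd$.
\item If $j\leq c\sqrt d$ for fixed $k\geq2$ and $c<h_k$, then $R(q+1;r,s)=O\left(d^{k-1/2}\right)$.
\end{enumerate}
\end{theorem}

By \eqref{eq_lower}, these bounds also hold for $A_q(r,s)$. Part (i) is new for codes as well. For codes, parts (ii) and (iii) follow from the linear programming bounds \cite{L98}. The next result shows that (i) and (ii) are sharp.

\begin{theorem}\label{tight}
Let $q$ be a prime power.
\begin{enumerate}[(i)]
\item For every $c\in(0,1)$ there are pairs $(r,s)$ with $r$ arbitrarily large, $j\leq cd^{1/3}$, and $A_q(r,s)\geq\left(\frac1{1-c}-q\right)d$.
\item If $Q\geq P\geq q$ are powers of $q$, $d=Q^2(P-1)$, and $j=Q$, then $A_q(r,s)>jd$. Consequently, as $P\to\infty$, both $A_q(r,s)$ and $R(q+1;r,s)$ equal $(1+o(1))jd$.
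\end{enumerate}
\end{theorem}

Taking $P=Q$ gives $j=(1+o(1))d^{1/3}$ and size $(1+o(1))d^{4/3}$. So for codes and for Ramsey numbers alike, a linear bound holds up to $j=(1-\varepsilon)d^{1/3}$ and fails at $j=(1+o(1))d^{1/3}$.

\begin{remark}
For $q=2$ there is a second sharp threshold. Theorem~\ref{ramsey}(iii) with $k=2$ gives $R(3;r,(r-j)/2)=O(r^{3/2})$ for $j\leq(1-\varepsilon)\sqrt r$. On the other hand, the Kerdock codes \cite{K72} and \eqref{eq_lower} give $R(3;r,(r-\sqrt r)/2)>r^2$ whenever $r\geq16$ is a power of four.
\end{remark}

The proof of Theorem~\ref{cubic} uses the trace of the cube of a matrix, as in the work of Rosenfeld \cite{R91} and Polyanskii \cite{P17} on almost-equidistant sets. A set-coloring has no Gram matrix, and its natural substitute is only copositive. We show that this suffices for a sharpened form of Balla's argument, and that any set-coloring yields a system of vectors, of comparable size, that is almost a code with the same deficit. The codes in Theorem~\ref{tight}(ii) are of a classical type, going back to Sidel'nikov. Our examples below the threshold are obtained by cutting them into classes and pushing a few of the classes apart.

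\section{Proofs}

We write $J$ for the all-ones matrix, $\one$ for the all-ones vector, and $x_+=\max(x,0)$. Inequalities between matrices are entrywise. We begin with the spherical bound.

\begin{proof}[Proof of Theorem~\ref{cubic}]
Let $\alpha=\max(\rho(r,n),0)$. The claimed bound lies in $(0,1)$, so it suffices to prove it for $\alpha$, and we may assume that $\alpha<1$. Let $G$ be the Gram matrix of $n$ unit vectors in $\R^r$ with inner products at most $\alpha$. Put $\beta=\alpha/(1-\alpha)$ and
\[
B=I+\beta J-(1+\beta)G.
\]
This matrix has zero diagonal and nonnegative entries, so $\tr(B)=0$ and $\tr(B^3)\geq0$.

Let $\lambda_1\geq\dots\geq\lambda_n$ be its eigenvalues. Since $G$ is positive semidefinite, comparison with $I+\beta J$ gives $\lambda_1\leq1+\beta n$ and $\lambda_2\leq1$. Since $G$ has rank at most $r$, comparison with $I-(1+\beta)G$ gives $\lambda_{n-r}\geq1$. Hence $\lambda_2=\dots=\lambda_{n-r}=1$, and the last $r$ eigenvalues have sum at most $-r\mu$, where $\mu=n/r-1>1$. For $x\leq1$ we have
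\[
x^3-3\mu^2x-2\mu^3=(x+\mu)^2(x-2\mu)\leq0,
\]
so the cubes of the last $r$ eigenvalues have sum at most $-r\mu^3$. Therefore
\[
0\leq\tr(B^3)\leq(1+\beta n)^3+(r\mu-1)-r\mu^3=(1+\beta n)^3-T^3.
\]
Thus $\beta\geq(T-1)/n$, and the result follows from $\alpha=\beta/(1+\beta)$.
\end{proof}

All of our examples come from the next lemma. The \emph{deficit of a pair} of $q$-ary words of length $r$ at distance $s$ is $(q-1)r-qs$. It is additive under concatenation of words.

\begin{lemma}\label{classes}
Let $q$ be a prime power and let $Q\geq P\geq q$ be powers of $q$. There is a $q$-ary code with $d=Q^2(P-1)$ that consists of $Q$ classes of size $Q^2P$, such that distinct words have deficit at most $0$ if they are in the same class, and at most $Q$ otherwise.
\end{lemma}

\begin{proof}
Fix an $\F_q$-linear surjection $\pi:\F_Q\to\F_P$. For $(a,b,t)\in\F_Q\times\F_{Q^2}\times\F_P$, consider the function $\F_{Q^2}\to\F_P$ given by
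\[
x\mapsto\pi\left(ax^{Q+1}+bx+(bx)^Q\right)+t.
\]
We group these functions into classes according to $a$. The difference of two of them has the same form, with $(a,b,t)\neq0$. Let $z$ be its number of zeros. If $a\neq0$, the argument of $\pi$ equals $a(x+b^Q/a)^{Q+1}-b^{Q+1}/a$, which takes each value at most $Q+1$ times. Hence $z\leq(Q+1)Q/P$. If $a=0$ and $b\neq0$, then $z=Q^2/P$, and if $a=b=0$, then $z=0$.

Choose one nonzero $\F_q$-linear functional on $\F_P$ from each of the $(P-1)/(q-1)$ proportionality classes, and replace each element of $\F_P$ by the list of their values. A nonzero element becomes a word of weight $P/q$. We obtain $q$-ary words with $d=Q^2(P-1)$, and the pair above has deficit $d-P(Q^2-z)=Pz-Q^2$. This gives the required bounds. The words are distinct because $Q<d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{plateau}]
Let $Q$ be the largest prime with $Q^3\leq r$, so that $Q=(1-o(1))r^{1/3}$. Apply Lemma~\ref{classes} with $q=P=Q$ and pass to unit vectors. This gives $Q$ classes of $Q^3$ vectors in dimension $Q^2(Q-1)$, with inner products at most $0$ within a class and at most $a=1/(Q(Q-1))$ between classes.

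For $2\leq k\leq Q$, let $w_1,\dots,w_k\in\R^{k-1}$ be unit vectors forming a regular simplex, and put $t=(1-1/k)a$. Keep the first $k$ classes, and replace each vector $v$ in the $i$th class by $(\sqrt{1-t}\,v,\sqrt t\,w_i)$. Inner products are now at most $t$ within a class, and at most $a-t/(k-1)=t$ between classes. The dimension is at most $Q^3$, so
\begin{equation}\label{eq_construction}
\rho(r,kQ^3)\leq\frac{1-1/k}{Q(Q-1)}=(1+o(1))(1-1/k)r^{-2/3}.
\end{equation}
On the other hand, if $n-2r\to\infty$, then Theorem~\ref{cubic} gives
\begin{equation}\label{eq_asymptotic}
\rho(r,n)\geq(1-o(1))\big((1-r/n)(1-2r/n)\big)^{1/3}r^{-2/3}.
\end{equation}
Corollary~\ref{plateau} follows from \eqref{eq_asymptotic} and the case $k=Q$ of \eqref{eq_construction}. The same case, together with \eqref{eq_lev}, gives Theorem~\ref{main} for $c>1$.

For $c<1$, \eqref{eq_f} and \eqref{eq_asymptotic} give $M(r,cr^{-2/3})\leq(f(c)+o(1))r$, and we have seen that $f(c)\leq1+1/(1-c)$. Now let $k$ be the largest integer less than $1/(1-c)$. Then $M(r,cr^{-2/3})\geq(k-o(1))r$, by \eqref{eq_construction} if $k\geq2$ and trivially otherwise. Since $k\geq1/(1-c)-1$, we are done.
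\end{proof}

We next prepare for Theorem~\ref{ramsey}. Fix $q\geq2$. For a graph $H$ with adjacency matrix $A$, define
\[
S_H=J-\frac q{q-1}A\qquad\text{and}\qquad\Phi_H(U)=\sum_{u,v\in U}S_H(u,v).
\]
The entries of $S_H$ lie in $[-1,1]$. If $H$ is $K_{q+1}$-free, the theorem of Motzkin and Straus \cite{MS65} says that $S_H$ is \emph{copositive}, meaning that $\inprod{S_Hx}{x}\geq0$ for every nonnegative vector $x$. In particular, $\Phi_H(U)\geq0$.

A partition of the vertices into $q$ parts, some possibly empty, has a \emph{partition matrix}. Its entries are $1$ within parts and $-1/(q-1)$ between parts, so it is the Gram matrix of unit vectors in $\R^{q-1}$. We call an edge \emph{interior} if it lies within a part. The following is a standard kind of stability statement; see \cite{BCLLP21} for sharper ones.

\begin{lemma}\label{stability}
Let $H$ be a $K_{q+1}$-free graph on a set $V$ of $n$ vertices.
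\begin{enumerate}[(i)]
\item If $n\geq6q^2$, there is a set $X\subseteq V$ such that $H-X$ is $q$-partite, $|X|\leq6q^2\Phi_H(V)/n$, and $\Phi_H(V\setminus X)\leq\Phi_H(V)$.
\item If $X\subseteq V$ is any set for which $H-X$ is $q$-partite, then $V$ has a partition into $q$ parts with at most $|X|\sqrt{\Phi_H(V\setminus X)}+|X|^2$ interior edges, all of which meet $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Andr\'asfai, Erd\H{o}s, and S\'os \cite{AES74} proved that a $K_{q+1}$-free graph on $m$ vertices that is not $q$-partite has a vertex of degree at most $\frac{3q-4}{3q-1}m$. Deleting such a vertex decreases $\Phi_H$ by at least
\[
2m-1-\frac{2q(3q-4)}{(q-1)(3q-1)}m\geq\frac{2m}{3q^2}-1.
\]
Repeat this until the graph is $q$-partite, and let $X$ be the set of deleted vertices. The average value of $m$ during the process is at least $n/2$, so the total decrease is at least $|X|(n/(3q^2)-1)\geq|X|n/(6q^2)$. Since $\Phi_H(V\setminus X)\geq0$, this proves (i).

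For (ii), split $V\setminus X$ into $q$ independent sets. Comparing $S_H$ with the partition matrix shows that there are at most $\Phi_H(V\setminus X)$ non-edges between different parts. Suppose that $v\in X$ has $t\geq1$ neighbors in each part. Each of the $t^q$ ways to pick one of these neighbors from every part contains a non-edge, and each non-edge occurs in at most $t^{q-2}$ of them. Hence $t^2\leq\Phi_H(V\setminus X)$. It now suffices to put each $v\in X$ in a part where it has the fewest neighbors in $V\setminus X$.
\end{proof}

For $\alpha>0$, an \emph{$\alpha$-system} on a set $V$ of $n$ vertices is a sequence of $K_{q+1}$-free graphs $H_1,\dots,H_r$ on $V$ such that all off-diagonal entries of
\[
S=\frac1r\sum_{i=1}^rS_i,\qquad\text{where }S_i=S_{H_i},
\]
are at most $\alpha$. If $n<R(q+1;r,s)$, then the color classes of a suitable coloring of $K_n$ form an $\alpha$-system for every positive $\alpha\geq j/d$.

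Consider an $\alpha$-system with $n\geq6q^2$ and $\alpha n\geq1$, and write $\Phi_i=\Phi_{H_i}$. Fix sets $X_i$ as in Lemma~\ref{stability}(i), and let $\beta(v)$ be the fraction of the colors $i$ for which $v\in X_i$. Then
\begin{equation}\label{eq_budget}
\frac1r\sum_i\Phi_i(V)\leq n+\alpha n^2\leq2\alpha n^2\qquad\text{and}\qquad\sum_{v\in V}\beta(v)\leq12q^2\alpha n.
\end{equation}
Whenever a partition has been chosen for the color $i$, we write $G_i$ for its partition matrix and $Z_i$ for the adjacency matrix of the interior edges of $H_i$. Note that
\begin{equation}\label{eq_compare}
G_i\leq S_i+2Z_i.
\end{equation}

The next lemma supplies a replacement for the matrix $B$ from the proof of Theorem~\ref{cubic}. The large constant $K$ will only affect error terms. Part (c) is a version of Balla's inequality for the negative inner products at a vector \cite{B23}. His test vector is nonnegative, which is why copositivity is enough.

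\begin{lemma}\label{first_reduction}
For every $\varepsilon\in(0,1)$ there is a constant $K=K(q,\varepsilon)$ with the following property. Suppose that there is an $\alpha$-system on $n\geq6q^2$ vertices, where $\alpha n\geq1$. Then for some $m$ with $(1-\varepsilon)n\leq m\leq n$, there are a Gram matrix $G$ of $m$ unit vectors in $\R^d$ and a symmetric nonnegative $m\times m$ matrix $B$ with zero diagonal such that
\begin{enumerate}[(a)]
\item $|G(u,v)+B(u,v)|\leq K\alpha$ for all $u\neq v$;
\item the operator norm of $B$ is at most $1+(1+\varepsilon)\alpha n$;
\item for every index $u$ and every nonnegative vector $x$,
\[
\big(-(Gx)(u)-K\alpha\|x\|_1\big)_+^2\leq\|x\|_2^2+\alpha\|x\|_1^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For each color, choose a partition of $V$ by applying Lemma~\ref{stability}(ii) with $X_i$. The matrix $G=\frac1r\sum_iG_i$ is the Gram matrix of unit vectors in $\R^d$.

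Let $\eta>0$ be small in terms of $q$ and $\varepsilon$. Call the color $i$ \emph{tame} if $\Phi_i(V)\leq\eta n^2$, and \emph{wild} otherwise. By \eqref{eq_budget}, the fraction of wild colors is at most $2\alpha/\eta$. By Lemma~\ref{stability}, a tame color has at most
\[
\frac{6q^2\Phi_i(V)}{n}\left(\sqrt\eta\,n+6q^2\eta n\right)=O_q(\sqrt\eta)\,\Phi_i(V)
\]
interior edges. So by \eqref{eq_budget} we can choose $\eta$ such that the entries of $Z=\frac1r\sum_{i\text{ tame}}Z_i$ sum to at most $\varepsilon^2\alpha n^2/4$. Let $W$ consist of the vertices $v$ for which $\beta(v)\leq24q^2\alpha/\varepsilon$ and the $v$th row of $Z$ has sum at most $\varepsilon\alpha n/2$. By Markov's inequality, $m=|W|\geq(1-\varepsilon)n$. From now on, all matrices are restricted to $W$.

Put $S_i'=G_i-2Z_i$ if $i$ is tame and $S_i'=S_i$ if $i$ is wild, and define
\[
S'=\frac1r\sum_iS_i',\qquad B=(1-\alpha)I+\alpha J-S'.
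\]
The matrix $S'$ has unit diagonal, and $S'\leq S$ by \eqref{eq_compare}. Hence $B$ is nonnegative and has zero diagonal. The entries $S_i'(u,v)$ and $G_i(u,v)$ differ by at most $2$, and they agree if $i$ is tame and $u,v\notin X_i$. For $u\neq v$, this gives
\[
|G(u,v)+B(u,v)|\leq\alpha+2\big(2\alpha/\eta+\beta(u)+\beta(v)\big),
\]
which proves (a).

By the Perron--Frobenius theorem, the norm of $B$ equals $\inprod{Bw}{w}$ for some nonnegative unit vector $w$. All the matrices $G_i$ and $S_i$ are copositive, and the norm of $Z$ is at most its largest row sum. Therefore $\inprod{S'w}{w}\geq-2\inprod{Zw}{w}\geq-\varepsilon\alpha n$, and (b) follows.

For (c), add a new vertex $u^*$. In $H_i$, join it to every vertex that lies neither in $X_i$ nor in the part containing $u$. Its neighborhood is $(q-1)$-partite, so the new graph is still $K_{q+1}$-free. The new entry $S_i(u^*,v)$ equals $G_i(u,v)$ if $v\notin X_i$, and is always at most $G_i(u,v)+2$. Extend $x$ by giving $u^*$ a weight $t\geq0$. Averaging the copositivity inequalities over the colors yields
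\begin{align*}
0&\leq t^2+2t\sum_{v\in W}\big(G(u,v)+2\beta(v)\big)x(v)+\inprod{Sx}{x}\\
&\leq t^2+2t\big((Gx)(u)+K\alpha\|x\|_1\big)+\|x\|_2^2+\alpha\|x\|_1^2.
\end{align*}
Taking $t=\big(-(Gx)(u)-K\alpha\|x\|_1\big)_+$ proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ramsey}(i) and (ii)]
In both cases we will apply Lemma~\ref{first_reduction} with a small fixed $\varepsilon$ and with $\alpha=o(d^{-1/2})$. Put $D=1+(1+\varepsilon)\alpha n$ and $\sigma=\tr(B^2)/m$, and let $b_u$ be the $u$th row of $B$. By (b) and Cauchy--Schwarz,
\begin{equation}\label{eq_rows}
\frac1m\sum_u\|b_u\|_1^2=\frac1m\|B\one\|_2^2\leq D^2\qquad\text{and}\qquad\frac1m\sum_u\|b_u\|_1\leq D.
\end{equation}
Since $G$ has trace $m$ and rank at most $d$, its Frobenius norm is at least $m/\sqrt d$. By (a), this norm is at most $\|I-B\|_F+K\alpha m=\sqrt{m(1+\sigma)}+K\alpha m$. Hence
\begin{equation}\label{eq_sigma}
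1+\sigma\geq(1-o(1))\frac md\geq(1-\varepsilon-o(1))\frac nd.
\end{equation}

For (i), we may assume that $c>0$, since $f$ is continuous. Fix $C>f(c)$ and put $\alpha=cd^{-2/3}$. Suppose that for arbitrarily large $r$ there is an $\alpha$-system on $n=\lceil Cd\rceil$ vertices. By (a), we have $-(Gb_u)(u)\geq\|b_u\|_2^2-K\alpha\|b_u\|_1$, so (c) gives
\[
\big(\|b_u\|_2^2-2K\alpha\|b_u\|_1\big)_+^2\leq\|b_u\|_2^2+\alpha\|b_u\|_1^2.
\]
Averaging over $u$ and using convexity and \eqref{eq_rows}, we obtain $(\sigma-2K\alpha D)_+^2\leq\sigma+\alpha D^2$. Here $\alpha D=o(1)$ and $\alpha D^2=(1+\varepsilon)^2c^3C^2+o(1)$. Thus $\sigma$ is bounded and
\[
\sigma(\sigma-1)\leq(1+\varepsilon)^2c^3C^2+o(1).
\]
Combining this with \eqref{eq_sigma}, and letting first $r\to\infty$ and then $\varepsilon\to0$, gives $(C-1)(C-2)\leq c^3C^2$. By \eqref{eq_f}, this contradicts $C>f(c)$.

For (ii), fix $C>1$, put $\alpha=j/d$, and suppose that for arbitrarily large $r$ there is an $\alpha$-system on $n=\lceil Cjd\rceil$ vertices. Then $m\alpha^3=O(j^4/d^2)=o(1)$ and $D=(1+\varepsilon+o(1))Cj^2$. By the Schur product theorem, $\sum_{u,v}G(u,v)^3\geq0$. By (a), the off-diagonal entries of $G$ are at most $K\alpha$, and so
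\[
\sum_{u,v}(-G(u,v))_+^3\leq m+m^2(K\alpha)^3=(1+o(1))m.
\]
Since $B(u,v)\leq(-G(u,v))_++K\alpha$, Minkowski's inequality gives $\sum_{u,v}B(u,v)^3\leq(1+o(1))m$. By Cauchy--Schwarz and \eqref{eq_rows},
\[
\sigma^2\leq\Big(\frac1m\sum_{u,v}B(u,v)\Big)\Big(\frac1m\sum_{u,v}B(u,v)^3\Big)\leq(1+\varepsilon+o(1))Cj^2.
\]
But \eqref{eq_sigma} gives $\sigma\geq(1-\varepsilon-o(1))Cj$. Hence $(1-\varepsilon)^2C\leq1+\varepsilon$, which is false for small $\varepsilon$.
\end{proof}

When $\alpha$ has order $d^{-1/2}$, errors of size $K\alpha$ in the inner products can no longer be ignored. The next lemma removes them, at the cost of a constant factor in the number of vertices.

\begin{lemma}\label{second_reduction}
For every $\ell\in\N$ and $\varepsilon>0$ there is a constant $\gamma=\gamma(q,\ell,\varepsilon)>0$ with the following property. Suppose that there is an $\alpha$-system on $n$ vertices, where $\alpha\leq\gamma$ and $\alpha n\geq1/\gamma$. Then there is a Gram matrix $G$ of $m\geq\gamma n$ unit vectors in $\R^d$ such that
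\[
\sum_{u\neq v}\big(G(u,v)/\alpha-1\big)_+^\ell\leq\varepsilon m^2.
\]
\end{lemma}

\begin{proof}
Put $K=24q^2$. Choose $\delta>0$ small in terms of $q,\ell,\varepsilon$, and then $\eta>0$ small in terms of these and $\delta$. Put $L=\lceil K^2/\delta^2\rceil$ and $\zeta=\delta\eta^L$. Finally, choose $\gamma$ small in terms of all these constants.

We first discard a few colors, so that the remaining sets $X_i$ contain few pairs. Start with $\mathcal T=[r]$ and $U=\{v:\beta(v)\leq K\alpha\}$. By \eqref{eq_budget}, $|U|\geq n/2$. For the current set $\mathcal T$, write
\[
p(u,v)=\frac1r\,|\{i\in\mathcal T:u,v\in X_i\}|.
\]
Suppose that some $v\in U$ has $p(u,v)>\delta\alpha$ for more than $\zeta|U|$ vertices $u\in U$. We then replace $U$ by the set of these vertices, remove from $\mathcal T$ every color $i$ with $v\in X_i$, and repeat. Each step decreases $p(u,u)$ by more than $\delta\alpha$ for every surviving $u$, so there are at most $K/\delta$ steps. At the end, $|U|\geq\zeta^{K/\delta}n/2$, and the fraction $\theta$ of discarded colors satisfies $\theta\leq K^2\alpha/\delta\leq\delta$.

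We next pass to a subset on which the discarded colors are of almost no help. The matrix $E=\frac1r\sum_{i\notin\mathcal T}S_i$ is copositive, has diagonal entries $\theta$, and has all entries at least $-\theta$. Form a graph $\Gamma$ on $U$ by joining $u$ and $v$ if $E(u,v)<-\delta\alpha$. Testing copositivity on the indicator vector of a clique of size $t\geq2$ gives $(t-1)\delta\alpha<\theta$, so $t\leq L$. As long as some vertex is adjacent to more than an $\eta$ fraction of the current vertex set, pass to its neighborhood. The chosen vertices form a clique, so this happens at most $L$ times. We arrive at a set $W$ of size $m\geq\eta^L|U|\geq\gamma n$ on which $\Gamma$ has maximum degree at most $\eta m$. Note that $\alpha m\geq1$.

Put $Y_i=X_i\cap W$. Each $v\in W$ has $p(u,v)>\delta\alpha$ for at most $\zeta|U|\leq\delta m$ vertices $u\in W$, and always $p(u,v)\leq K\alpha$. Hence
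\[
\frac1r\sum_{i\in\mathcal T}|Y_i|^2=\sum_{u,v\in W}p(u,v)\leq(K+1)\delta\alpha m^2.
\]
Moreover, $\Phi_i(W\setminus Y_i)\leq\Phi_i(W)+2m|Y_i|$, and the right side is nonnegative for every color. Therefore
\[
\frac1r\sum_{i\in\mathcal T}\Phi_i(W\setminus Y_i)\leq m+\alpha m^2+2K\alpha m^2\leq(2K+2)\alpha m^2.
\]
For $i\in\mathcal T$, choose a partition of $W$ by applying Lemma~\ref{stability}(ii) to $H_i[W]$ and $Y_i$. By the last two displays and Cauchy--Schwarz, the entries of $Z=\frac1r\sum_{i\in\mathcal T}Z_i$ sum to $O_q(\sqrt\delta)\alpha m^2$. Since every interior edge meets $Y_i$, each entry of $Z$ is at most $2K\alpha$.

Finally, let $G=\frac1{|\mathcal T|}\sum_{i\in\mathcal T}G_i$, which is the Gram matrix of $m$ unit vectors in $\R^d$. By \eqref{eq_compare}, we have $(1-\theta)G\leq S-E+2Z$ on $W$. As $\theta\leq\delta\leq1/2$, it follows that for $u\neq v$,
\[
\big(G(u,v)/\alpha-1\big)_+\leq2\delta+\frac{2(-E(u,v))_+}{\alpha}+\frac{4Z(u,v)}{\alpha}.
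\]
The middle term is at most $2K^2/\delta$ on the edges of $\Gamma$, and at most $2\delta$ elsewhere. The sum of the $\ell$th powers is therefore $O_{q,\ell}\big(\delta^\ell+\eta\delta^{-\ell}+\sqrt\delta\,\big)m^2$, which is at most $\varepsilon m^2$.
\end{proof}

We can now use the limiting form of Levenshtein's polynomials \cite{L98}.

\begin{proof}[Proof of Theorem~\ref{ramsey}(iii)]
We may assume that $h_{k-1}<c<h_k$. Since the zeros of the Hermite polynomials interlace, $\He_i(c)>0$ for $i<k$ and $\He_k(c)<0$. Put
\[
g(y)=\sum_{i=0}^{k-1}\frac{\He_i(c)\He_i(y)}{i!}\qquad\text{and}\qquad F(y)=(y-c)g(y)^2.
\]
By the Christoffel--Darboux formula,
\[
(y-c)g(y)=\frac{\He_{k-1}(c)\He_k(y)-\He_k(c)\He_{k-1}(y)}{(k-1)!}.
\]
Together with the identity $\He_a\He_b=\sum_t\binom at\binom bt\,t!\,\He_{a+b-2t}$, this shows that $F=\sum_{i=0}^{2k-1}F_i\He_i$ with every $F_i>0$.

Let $C_{i,d}$ be the monic orthogonal polynomials for the distribution of $\sqrt d\,x_1$, where $x$ is uniform on the unit sphere in $\R^d$. These are rescaled Gegenbauer polynomials. By Schoenberg's theorem \cite{S42}, $\sum_{u,v}C_{i,d}(\sqrt d\,G(u,v))\geq0$ for every Gram matrix $G$ of $m$ unit vectors in $\R^d$. The moments of $\sqrt d\,x_1$ converge to the normal moments, so $C_{i,d}\to\He_i$ as $d\to\infty$. For large $d$, the coefficients of $F$ in the basis $(C_{i,d})$ are therefore at least $F_i/2$, and hence
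\begin{equation}\label{eq_positive}
\sum_{u,v}F\big(\sqrt d\,G(u,v)\big)\geq F_0m^2/2.
\end{equation}

Now consider an $\alpha$-system on $n\geq d$ vertices, where $\alpha=c/\sqrt d$ and $d$ is large. Take $G$ from Lemma~\ref{second_reduction} with $\ell=2k-1$. Since $F(y)\leq0$ for $y\leq c$ and $F(c)=0$, there is a constant $C=C(k,c)$ such that $F(cz)\leq C\big((z-1)_++(z-1)_+^\ell\big)$ for all real $z$. By H\"older's inequality, the terms with $u\neq v$ contribute at most $C(\varepsilon^{1/\ell}+\varepsilon)m^2$ to \eqref{eq_positive}. For a sufficiently small $\varepsilon$, this is at most $F_0m^2/4$. The remaining terms contribute $mF(\sqrt d)$, so
\[
\gamma n\leq m\leq4F(\sqrt d)/F_0=O\big(d^{k-1/2}\big).\qedhere
\]
\end{proof}

It remains to establish the lower bounds for $q$-ary codes.

\begin{proof}[Proof of Theorem~\ref{tight}]
Lemma~\ref{classes} gives a code of size $Q^3P>jd$, so (ii) follows from \eqref{eq_lower} and Theorem~\ref{ramsey}(ii).

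For (i), let $k$ be the largest multiple of $q$ that is less than $1/(1-c)$. Then $k\geq1/(1-c)-q$, and we may assume that $k>0$. Apply Lemma~\ref{classes} with $P=Q$ large, and keep $k$ of the classes. Each map $[k]\to\F_q$ with fibers of equal size defines a new coordinate, whose value depends only on the class. Append the same number of copies of each such coordinate, and let $\ell$ be the total number appended.

On the new coordinates, two words in the same class have deficit $(q-1)\ell$. Words in different classes agree in a fraction $(k/q-1)/(k-1)$ of them, and so have deficit $-(q-1)\ell/(k-1)$. Choose $\ell$ so that $(q-1)\ell=(1-1/k)Q+O(1)$. Then every pair of distinct words has total deficit at most $(1-1/k)Q+O(1)$. The new code has $kQ^3$ words, and $(1-o(1))Q^3\leq d\leq Q^3$. Since $1-1/k<c$, it has deficit at most $cd^{1/3}$ and size at least $kd$ when $Q$ is large.
\end{proof}

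\section{Concluding remarks}

Theorem~\ref{main} determines the threshold and the rate of blow-up, but not the limit of $M(r,cr^{-2/3})/r$ for a fixed $c\in(0,1)$. The inequality $\tr(B^3)\geq0$ is an equality precisely when $B$ is supported on a triangle-free graph. An infinite family of triangle-free strongly regular graphs on $n$ vertices, whose least eigenvalue has multiplicity $r$ with $n/r\to f(c)$, would show that the limit superior equals $f(c)$. No such family is known, but an approximate version of one would be enough. The leading constant for a general $c>1$ also remains open.

Our upper bounds hold for every block length and every alphabet, while the matching $q$-ary codes need $q$ to be a prime power and use a sparse sequence of lengths. It would be interesting to know whether superlinear binary codes of deficit $(1+o(1))r^{1/3}$ exist for all large $r$.

Finally, Theorem~\ref{tight}(ii) gives infinite families for which $R(q+1;r,s)=(1+o(1))A_q(r,s)$. We ask whether this holds whenever $r^{1/3}\ll j\ll r^{1/2}$, for every $q\geq2$.

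\end{document}
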